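\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{\textup{PSH}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Flats in the space of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Ross--Witt Nystr\"om correspondence of Darvas--McCleerey from geodesic lines to complete flats of any dimension, in big classes and with no energy assumption. Flats are dual to the concave families of potentials whose Monge--Amp\`ere dimension and number of parameters add up to $n=\dim X$. It follows that, for $p>1$, a normed space embedding isometrically into the $L^p$ completion of the space of K\"ahler potentials has dimension at most $n+1$. We describe the extremal flats, and we construct them in every K\"ahler class on projective manifolds, on manifolds of maximal Albanese dimension, and on all compact K\"ahler surfaces.
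\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$ and volume $V=\int_X\omega^n$. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$, its space of K\"ahler potentials is
$$\mathcal H_\omega:=\{u\in C^\infty(X)\ |\ \omega_u:=\omega+dd^cu>0\}.$$
The completion of $\mathcal H_\omega$ in the $L^p$ Finsler metric is the finite energy space $(\mathcal E^p_\omega,d_p)$ \cite{GZ07,Da15}. Formally $\mathcal H_\omega$ is a symmetric space of non-positive curvature, so one would like to know its flats.

The one-dimensional flats were determined by Darvas--McCleerey \cite[Theorem 1.1]{DM}. They proved that the Legendre transform identifies geodesic lines in $\mathcal E^p_\omega$ with concave curves of potentials that have supremum in $\mathcal E^p_\omega$, and zero Monge--Amp\`ere mass in the interior of their bounded interval of definition. This followed the correspondence for rays \cite{RWN,Da17} (see \cite[Chapter 9]{Xi} for its present form) and related formulas of Witt Nystr\"om \cite{WN24}. They also gave examples of higher-dimensional flats in ample classes, leaving the study of such flats to later work. Here we determine the flats of all dimensions.

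\paragraph{Ross--Witt Nystr\"om correspondence for flats.}
Let $\theta$ be a smooth closed real $(1,1)$-form with big cohomology class. A \emph{subflat} is a map $\R^k\ni t\to u_t\in\PSH_\theta$ such that $(x,z)\to u_{\textup{Re}\,z}(x)$ is $\pi^*\theta$-psh on $X\times\C^k$, where $\pi$ is the projection to $X$. When $k=1$ we speak of a \emph{subgeodesic line}. It is a \emph{geodesic line} if on every interval it is the largest subgeodesic with its boundary values. A \emph{flat} is a subflat such that $s\to u_{t+s\xi}$ is a geodesic line for all $t,\xi\in\R^k$.

On the dual side, a \emph{test family} is a map $\R^k\ni\tau\to v_\tau\in\PSH_\theta\cup\{-\infty\}$ such that $\tau\to v_\tau(x)$ is concave and usc for all $x\in X$, and such that the convex set
$$\Delta_v:=\{\tau\in\R^k\ |\ v_\tau\not\equiv-\infty\}$$
is non-empty and bounded. The Legendre transform and its inverse are
$$\hat u_\tau:=\inf_{t\in\R^k}(u_t-t\cdot\tau),\qquad \check v_t:=\sup_{\tau\in\R^k}(v_\tau+t\cdot\tau).$$

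Denoting non-pluripolar products by $\la\cdot\ra$, we attach to $u\in\PSH_\theta$ its masses and its \emph{Monge--Amp\`ere dimension}:
$$m_j(u):=\int_X\la\theta_u^j\ra\wedge\omega^{n-j},\qquad \nu(u):=\max\{0\le j\le n\ |\ m_j(u)>0\}.$$
For a test family, $\nu(v_\tau)$ takes a single value $\nu(v)$ on the relative interior of $\Delta_v$ (Lemma \ref{lem:nu}). We say that a subflat has \emph{positive mass} if $m_n(u_0)>0$, and that a test family has positive mass if $m_n(\check v_0)>0$.

\begin{theorem}\label{thm:main}
Let $k\geq1$. Every test family of positive mass satisfies $\nu(v)+\dim\Delta_v\geq n$. The map $\{u_t\}_t\to\{\hat u_\tau\}_\tau$ is a bijection from flats of positive mass onto the test families of positive mass for which
\begin{equation}\label{eq:main}
\nu(v)+\dim\Delta_v=n.
\end{equation}
Its inverse is $\{v_\tau\}_\tau\to\{\check v_t\}_t$.
\end{theorem}

In particular, along such a flat $u_t\le u_s+C|t-s|$. Hence the bijection restricts to flats in $\mathcal E^p_\omega$, to bounded flats, and to flats of any prescribed singularity type of positive mass, by imposing the same condition on $\check v_0$.

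For $k=1$, condition \eqref{eq:main} says that $m_n(v_\tau)=0$ on the interior of $\Delta_v$. Thus \cite[Theorem 1.1]{DM} is the case $k=1$, $\theta=\omega$, $u_0\in\mathcal E^p_\omega$. The assumption of positive mass cannot be dropped: if $\nu(u)=n-1$, then the Legendre transform of $t\to u+|t|$ satisfies \eqref{eq:main}, but this curve is not a geodesic.

The proof in \cite{DM} goes through slopes of the Monge--Amp\`ere energy. Ours rests on the fact that $A\to m_j(\sup_{\tau\in A}v_\tau)$ is a valuation on convex sets, whose decay on small cubes is governed by $\nu(v)$. This also proves the volume identity asked about in \cite[Section 4]{DM} (see Remark \ref{rem:question}).

\paragraph{The rank of $\mathcal E^p_\omega$.}
In $\mathcal E^1_\omega$, the joint plurisubharmonicity in the definition of a flat turns out to be automatic (Proposition \ref{prop:joint}). This gives Theorem \ref{thm:main} a purely metric meaning.

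\begin{theorem}\label{thm:rank}
Let $p>1$. A map $\R^k\ni t\to u_t\in\mathcal E^p_\omega$ is an isometric embedding for some norm on $\R^k$ if and only if it is a flat and $\Delta_{\hat u}$ spans $\R^k$ linearly. In that case $k\le n+1$.
\end{theorem}

Completeness of the flat is essential here, since Reboulet--Witt Nystr\"om \cite{ReWN} constructed flat cones of infinite dimension in ample classes. For other flat convex subsets see \cite{Re,DW}.

\paragraph{Maximal flats.}
Following McCleerey \cite{Mc}, we call $\theta_u$ (and $u$) \emph{plurisupported} if $\theta_u$ is carried by a pluripolar set, that is, if $\nu(u)=0$. The next result extends the classification of bounded lines on Riemann surfaces \cite[Theorem 1.2]{DM} to all dimensions.

\begin{theorem}\label{thm:maximal}
Let $\tau\to v_\tau$ be a test family of positive mass with $\dim\Delta_v=n$. Then $t\to\check v_t$ is a flat if and only if
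$$v_\tau=\ell_\tau+g(\tau),\qquad\tau\in\Delta_v,$$
where $g:\Delta_v\to\R$ is concave and $\tau\to\ell_\tau$ is an affine family of plurisupported potentials.
\end{theorem}

\paragraph{Transcendental classes.}
In ample classes, the examples of \cite{DM} show that the bound $n+1$ is attained. They are built from divisors, which are not available in a transcendental class. Nevertheless, the bound is attained even on some manifolds that contain no divisors at all.

\begin{theorem}\label{thm:exist}
Suppose that $X$ is projective, or that the Albanese map of $X$ is generically finite onto its image, or that $n=2$. Then for every K\"ahler form $\omega$ there are plurisupported $\vp_0,\ldots,\vp_n\in\PSH_\omega$ such that
\begin{equation}\label{eq:maxflat}
\R^{n+1}\ni t\to\max(\vp_0+t_0,\ldots,\vp_n+t_n)
\end{equation}
is an injective flat with values in $\bigcap_{p\geq1}\mathcal E^p_\omega$. The union of these flats is dense in each $(\mathcal E^p_\omega,d_p)$. In particular, for $p>1$ the largest dimension of a normed space embedding isometrically into $\mathcal E^p_\omega$ is exactly $n+1$.
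\end{theorem}

This covers all complex tori and all K3 surfaces. We do not know whether the conclusion holds on every compact K\"ahler manifold of dimension $n\geq3$, nor whether these flats can always be chosen bounded.

\section{Preliminaries}

\paragraph{Non-pluripolar products.}
These products are symmetric and multilinear in the currents, put no mass on pluripolar sets, and are local in the plurifine topology \cite{BT,BEGZ}. Sets of the form $\{u<v\}$, with $u,v$ quasi-psh, are plurifine open. In degree one, $\la\theta_u\ra=\mathbf 1_{\{u>-\infty\}}\theta_u$. We set $m_j(-\infty)=0$, and write $P(u,v)$ for the largest $\theta$-psh function below $\min(u,v)$. We need the following known results.

\begin{theorem}\label{thm:known}
\textup{(i) \cite{WN19}, \cite[Theorem 1.1]{DDL}.} If $u_i,v_i\in\PSH_{\theta^i}$ and $u_i\le v_i+C$, then
$$\int_X\la\theta^1_{u_1}\wedge\dots\wedge\theta^n_{u_n}\ra\le\int_X\la\theta^1_{v_1}\wedge\dots\wedge\theta^n_{v_n}\ra.$$
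\textup{(ii) \cite[Lemma 3.7]{DDL}.} If $u,v,P(u,v)\in\PSH_\theta$, then $\la\theta^n_{P(u,v)}\ra$ is carried by the set $\{P(u,v)=\min(u,v)\}$.

\noindent\textup{(iii) \cite[Proposition 3.11]{DDL}.} If $u\le v$ are $\theta$-psh, $m_n(u)=m_n(v)>0$, and $\la\theta_u^n\ra$ vanishes on $\{u<v\}$, then $u=v$.

\noindent\textup{(iv) \cite[Proposition 3.6]{DX}.} If $m_n(u)>0$, there are $w\in\PSH_\theta$ and $\delta>0$ with $w\le u$ and $\theta_w\geq\delta\omega$.
\end{theorem}

If $\theta\le C\omega$, then (i) and multilinearity give $m_{j+1}(u)\le Cm_j(u)$. So the $m_j$ are bounded on $\PSH_\theta$, and $m_j(u)>0$ exactly when $j\le\nu(u)$. For the same reasons, if $u,v,w\in\PSH_\theta$ and $0<\lambda<1$, then
\begin{equation}\label{eq:convex}
u\geq\lambda v+(1-\lambda)w\quad\Longrightarrow\quad m_j(u)\geq\lambda^jm_j(v).
\end{equation}

For continuous potentials, the next identity goes back to B\l ocki \cite{Bl} and Alesker \cite{Al}.

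\begin{lemma}\label{lem:val}
If $u$, $v$ and $\min(u,v)$ belong to $\PSH_\theta$, then for $1\le j\le n$,
$$\la\theta^j_{\max(u,v)}\ra+\la\theta^j_{\min(u,v)}\ra=\la\theta_u^j\ra+\la\theta_v^j\ra.$$
\end{lemma}

\begin{proof}
The statement is local, so we may take $\theta=0$. Truncation from below commutes with $\min$ and $\max$, so by plurifine locality we may assume that $u,v$ are bounded. Put $w=\min(u,v)$, $f=u-w$ and $g=v-w$, so that $\max(u,v)=w+f+g$.

The polynomial $(x+y+z)^j+x^j-(x+y)^j-(x+z)^j$ is divisible by $yz$. It therefore suffices to show that $dd^cf\wedge dd^cg\wedge S=0$ whenever $S$ is a product of copies of $dd^cu$, $dd^cv$, $dd^cw$. On the plurifine open set $\{f>0\}$ we have $v=w$, hence $f\,dd^cg\wedge S=0$. Applying $dd^c$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $u\le v$ are $\theta$-psh and $v$ is plurisupported, then $u-v$ is constant.
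\end{lemma}

\begin{proof}
The potential $w=\log(e^u+e^v)$ satisfies $w\le v+\log2$, so it is plurisupported. On the other hand,
$$\theta_w\geq\frac{e^{u+v}}{(e^u+e^v)^2}\,\frac{i}{2\pi}\,\partial(u-v)\wedge\bar\partial(u-v).$$
This is a computation for smooth potentials, and follows in general by local convolution and Fatou's lemma. The right side is absolutely continuous, while $\theta_w$ is carried by a Lebesgue null set. So the gradient of $u-v\in W^{1,1}(X)$ vanishes a.e.
\end{proof}

\paragraph{Geodesics and envelopes.}
Along a subflat, each function $t\to u_t(x)$ is finite and convex, or identically $-\infty$. By Kiselman's minimum principle \cite{Ki}, the infimum of $u_t-t\cdot\tau$ over an open convex set of parameters $t$ is $\theta$-psh or identically $-\infty$.

In detail, a subgeodesic line $t\to u_t$ is geodesic if $g_t\le u_t$ for every subgeodesic $(a,b)\ni t\to g_t$ with $\limsup_{t\to a}g_t\le u_a$ and $\limsup_{t\to b}g_t\le u_b$ a.e. In $\mathcal E^p_\omega$ these are the $L^p$ geodesic lines of \cite{DM}. We recall a standard reformulation (cf.\ \cite{Da17}).

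\begin{lemma}\label{lem:roof}
A subgeodesic line is geodesic if and only if for all $a<b$ and $\tau\in\R$,
\begin{equation}\label{eq:roof}
\min_{t\in[a,b]}(u_t-t\tau)=P(u_a-a\tau,\,u_b-b\tau).
\end{equation}
\end{lemma}

\begin{proof}
Call the two sides $w_\tau$ and $p_\tau$. The minimum principle gives $w_\tau\le p_\tau$. If the line is geodesic, the competitor $t\to p_\tau+t\tau$ gives the reverse inequality. Conversely, assume \eqref{eq:roof} and let $g$ be a competitor. The minimum principle gives $\inf_t(g_t-t\tau)\le p_\tau=w_\tau$ for all $\tau$, so $g_t\le u_t$ by convex duality.
\end{proof}

\section{Flats and test families}

A subflat is \emph{sublinear} if $u_t\le C+C|t|$ for some $C$. By convexity we then have $u_t\le u_s+C|t-s|$, so all the $u_t$ have the same masses. The following argument is that of \cite[Section 3]{DM}, in several variables.

\begin{prop}\label{prop:dual}
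The Legendre transform is a bijection from sublinear subflats onto test families, with inverse $v\to\check v$.
\end{prop}

\begin{proof}
Let $u$ be a sublinear subflat. The set $\Delta_{\hat u}$ is bounded, and it contains the subgradients of $t\to u_t(x)$ whenever $u_0(x)>-\infty$. So $\hat u$ is a test family by the minimum principle, and its inverse transform is $u$ by convex duality.

Let $v$ be a test family. The concave function $\tau\to\int_Xv_\tau\omega^n$ is bounded above on the bounded set $\Delta_v$, so $v_\tau\le C$ for all $\tau$. Thus the usc regularization $u$ of $\check v$ on $X\times\R^k$ is a sublinear subflat, equal to $\check v$ a.e. For a.e.\ $x$, the functions $t\to u_t(x)$ and $t\to\check v_t(x)$ are finite, convex and equal a.e., hence equal. By duality, $\hat u_\tau=v_\tau$ a.e.\ on $X$ for every $\tau$. As both sides are $\theta$-psh or identically $-\infty$, they agree everywhere, and so $u=\check v$.
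\end{proof}

\begin{lemma}\label{lem:nu}
Let $v$ be a test family, let $\sigma\in\Delta_v$, and let $\tau$ lie in the relative interior of $\Delta_v$. Then $\nu(v_\sigma)\le\nu(v_\tau)$.
\end{lemma}

\begin{proof}
Write $\tau=\lambda\sigma+(1-\lambda)\sigma'$ with $\sigma'\in\Delta_v$ and $0<\lambda<1$, and use \eqref{eq:convex}.
\end{proof}

\paragraph{The valuations of a test family.}
For a closed convex set $A\subset\R^k$, put
$$v_A:=\sup_{\tau\in A}v_\tau.$$
If $A$ meets $\Delta_v$, then the restriction of $v$ to $A$, extended by $-\infty$, is a test family. So $v_A\in\PSH_\theta$ by Proposition \ref{prop:dual}. Otherwise $v_A\equiv-\infty$.

Let $H$ be an affine hyperplane bounding the closed half-spaces $H^\pm$. Clearly $v_A=\max(v_{A\cap H^+},v_{A\cap H^-})$. Any segment from $A\cap H^+$ to $A\cap H^-$ meets $A\cap H$, so concavity gives $v_{A\cap H}=\min(v_{A\cap H^+},v_{A\cap H^-})$. Lemma \ref{lem:val} now yields
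\begin{equation}\label{eq:val}
m_j(v_A)+m_j(v_{A\cap H})=m_j(v_{A\cap H^+})+m_j(v_{A\cap H^-}),
\end{equation}
this being trivial when one of the $v_{A\cap H^\pm}$ is identically $-\infty$.

\begin{remark}\label{rem:question}
Take $k=1$, $A=\R$, $H=\{\tau\}$ and $j=n$, with $v=\hat u$ for a sublinear subgeodesic line in $\mathcal E^p_\omega$. In the notation of \cite{DM}, \eqref{eq:val} reads
$$V+\int_X\omega^n_{\hat u_\tau}=\int_X\omega^n_{\hat u^+_\tau}+\int_X\omega^n_{\hat u^-_{-\tau}}.$$
Thus the identity proposed in \cite[Section 4]{DM} for a.e.\ $\tau$ holds for every $\tau$.
\end{remark}

The next result says that each parameter raises the Monge--Amp\`ere dimension by at most one.

\begin{prop}\label{prop:subadd}
Every test family satisfies $\nu(\check v_0)\le\nu(v)+\dim\Delta_v$.
\end{prop}

\begin{proof}
Write $\Delta=\Delta_v$, $\nu=\nu(v)$ and $d=\dim\Delta$. The case $d=0$ is trivial. Working in the affine hull of $\Delta$ and subtracting a constant, we assume that $k=d\geq1$ and $v\le0$. Let $\nu+d<j\le n$. We must show that $m_j(\check v_0)=0$.

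Fix $\tau_0\in\operatorname{int}\Delta$ and let $K=\frac12(\tau_0+\overline\Delta)$, a compact convex subset of $\operatorname{int}\Delta$. Since $v_K\geq\frac12v_{\tau_0}+\frac12\check v_0$, by \eqref{eq:convex} it suffices to prove that $m_j(v_K)=0$.

For small $r>0$, the closed $r$-neighborhood of $K$ lies in a polytope $\Pi\subset\Delta$, with vertices $q_1,\ldots,q_N$. Put $w=\sum_iv_{q_i}$. By concavity and $v\le0$, we have $v_{\sigma'}\geq w$ for all $\sigma'\in\Pi$.

Let $\tau\in K$, let $0<\ve<1$, and let $B$ be the closed ball of radius $\ve r$ around $\tau$. For $\sigma\in B$, the point $\sigma'=\tau+(\tau-\sigma)/\ve$ lies in $\Pi$, and $(1+\ve)\tau=\sigma+\ve\sigma'$. Concavity therefore gives
$$v_B+\ve w\le(1+\ve)v_\tau.$$
Choose $L$ with $L\omega+dd^cw\geq0$ and $L\omega\geq\theta$. Both sides of the inequality are $(\theta+\ve L\omega)$-psh, with respective currents
$$\theta_{v_B}+\ve(L\omega+dd^cw)\qquad\text{and}\qquad(1+\ve)\theta_{v_\tau}+\ve(L\omega-\theta).$$
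By Theorem \ref{thm:known}(i) and multilinearity,
$$m_j(v_B)\le C\sum_{i=0}^j\ve^{j-i}m_i(v_\tau)\le C'\ve^{j-\nu},$$
where $C'$ does not depend on $\tau$ or $\ve$.

Now cut $K$ by a grid of hyperplanes into $O(\ve^{-d})$ convex pieces of diameter at most $\ve r$. Each piece lies in a ball $B$ as above. Repeated use of \eqref{eq:val} gives $m_j(v_K)=O(\ve^{j-\nu-d})$, and we let $\ve\to0$.
\end{proof}

\section{The Ross--Witt Nystr\"om correspondence for flats}

We begin with lines, where plurifine locality takes the place of energy arguments.

\begin{prop}\label{prop:line}
A subgeodesic line $t\to u_t$ of positive mass is geodesic if and only if it is sublinear and $m_n(\hat u_\tau)=0$ for all $\tau\in\operatorname{int}\Delta_{\hat u}$.
\end{prop}

\begin{proof}
For $a<b$ and $\tau\in\R$, let $w\in\PSH_\theta$ be the left side of \eqref{eq:roof}, and consider the plurifine open set
$$O_{a,b,\tau}:=\{w<\min(u_a-a\tau,\,u_b-b\tau)\}.$$
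At a point of this set, the convex function $t\to u_t-t\tau$ attains its minimum over $[a,b]$ in the interior. That minimum is then global, so
\begin{equation}\label{eq:local}
w=\hat u_\tau>-\infty\quad\text{on }O_{a,b,\tau}.
\end{equation}

Suppose first that the line is sublinear and satisfies the zero mass condition. Let $\tau\notin\partial\Delta_{\hat u}$. By \eqref{eq:local}, either $O_{a,b,\tau}$ is empty, or $\tau\in\operatorname{int}\Delta_{\hat u}$ and $\la\theta_w^n\ra$ vanishes on it. The right side $p$ of \eqref{eq:roof} satisfies $w\le p$ and $\{w<p\}\subset O_{a,b,\tau}$. Both $w$ and $p$ have the singularity type of $u_0$, so Theorem \ref{thm:known}(iii) gives $w=p$. Both sides of \eqref{eq:roof} are Lipschitz in $\tau$, so \eqref{eq:roof} holds for all $\tau$, and the line is geodesic.

Conversely, suppose that the line is geodesic. By Lemma \ref{lem:roof} and Theorem \ref{thm:known}(ii),
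\begin{equation}\label{eq:vanish}
\la\theta_w^n\ra(O_{a,b,\tau})=0.
\end{equation}

We first prove sublinearity. If it fails, then after reversing time we may assume that the convex function $\sup_Xu_t$ grows superlinearly as $t\to+\infty$. As $u_t-\sup_Xu_t$ is bounded in $L^1$, convexity gives $u_t(x)/t\to+\infty$ for a.e.\ $x$. Hence
$$\psi_\tau:=\inf_{t\geq0}(u_t-t\tau)\in\PSH_\theta\qquad\text{for all }\tau\in\R.$$
This family is concave and decreasing in $\tau$. For $\tau<\tau'$ and $0<\ve<1$ we have $\psi_{\tau'}\geq(1-\ve)\psi_\tau+\ve\psi_{\tau+(\tau'-\tau)/\ve}$. Letting $\ve\to0$ in \eqref{eq:convex}, we see that $m_n(\psi_\tau)$ does not depend on $\tau$. Moreover $\psi_\tau\le u_0$, with equality on the plurifine open set $\{u_0>u_{-1}+\tau\}$. These sets increase to $\{u_0>-\infty\}$ as $\tau\to-\infty$. So $m_n(\psi_\tau)=m_n(u_0)>0$ for all $\tau$.

A point of $\{\psi_\tau<u_0\}$ at which $\psi_{\tau+1}$ is finite belongs to $O_{0,b,\tau}$ for all large $b$, and on that set $\psi_\tau=w$. By \eqref{eq:vanish}, $\la\theta^n_{\psi_\tau}\ra$ vanishes on $\{\psi_\tau<u_0\}$. Theorem \ref{thm:known}(iii) gives $\psi_\tau=u_0$. Thus $u_1\geq u_0+\tau$ for all $\tau$, which is absurd.

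Finally, let $\tau'<\tau<\tau''$ be points of $\Delta_{\hat u}$. Outside the pluripolar set $\{\hat u_{\tau'}+\hat u_{\tau''}=-\infty\}$ we have $u_t-t\tau\to+\infty$ as $|t|\to\infty$. So the sets $O_{-b,b,\tau}$, $b\in\mathbb N$, cover $X$ up to a pluripolar set. By \eqref{eq:local} and \eqref{eq:vanish}, $m_n(\hat u_\tau)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Proposition \ref{prop:subadd}. A flat of positive mass is sublinear on the coordinate axes by Proposition \ref{prop:line}, hence on $\R^k$ by convexity. In view of Proposition \ref{prop:dual}, it remains to show that for a test family $v$ of positive mass, $u=\check v$ is a flat if and only if \eqref{eq:main} holds.

Write $\Delta=\Delta_v$, $\nu=\nu(v)$ and $d=\dim\Delta$. Translating $\Delta$ adds a linear function of $t$ to $u_t$, so we may assume that $0\in\Delta$. Then $u_t$ depends only on the projection of $t$ to the span of $\Delta$. If $d=0$, then $u$ is a constant flat and $\nu=n$. We may therefore assume that $k=d\geq1$.

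For $t\in\R^d$ and $\xi\neq0$, the Legendre transform of $s\to u_{t+s\xi}$ is
$$\R\ni\sigma\to\sup_{\xi\cdot\tau=\sigma}(v_\tau+t\cdot\tau).$$
Indeed, this function is concave in $\sigma$, is usc in $\sigma$ because $\Delta$ is bounded, and has the correct inverse transform. Its value at $\sigma$ has the singularity type of $v_H$, where $H=\{\xi\cdot\tau=\sigma\}$. By Proposition \ref{prop:line}, $u$ is a flat if and only if
\begin{equation}\label{eq:hyper}
m_n(v_H)=0\quad\text{for every hyperplane $H$ that meets }\operatorname{int}\Delta.
\end{equation}

Suppose that $\nu+d=n$. The restriction of $v$ to such an $H$ has $d-1$ parameters and Monge--Amp\`ere dimension $\nu$. Proposition \ref{prop:subadd} gives $\nu(v_H)\le n-1$, which is \eqref{eq:hyper}.

Conversely, assume \eqref{eq:hyper}. Fix $\tau_0\in\operatorname{int}\Delta$ and a closed cube $Q\subset\frac12(\tau_0+\Delta)$. By \eqref{eq:convex},
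$$m_\nu(v_\tau)\geq2^{-\nu}m_\nu(v_{\tau_0})>0,\qquad\tau\in Q.$$
Divide $Q$ into $N^d$ equal cubes $Q_i$ with centers $\tau_i$. By \eqref{eq:val} and \eqref{eq:hyper},
\begin{equation}\label{eq:sum}
\sum_im_n(v_{Q_i})=m_n(v_Q).
\end{equation}
Since $\Delta$ is bounded, there is $c\in(0,\frac12)$, independent of $N$, such that $(1-\ve)\tau_i+\ve\Delta\subset Q_i$ for $\ve=c/N$. Take $w\le u_0$ with $\theta_w\geq\delta\omega$, as in Theorem \ref{thm:known}(iv). By concavity,
$$v_{Q_i}\geq(1-\ve)v_{\tau_i}+\ve u_0\geq(1-\ve)v_{\tau_i}+\ve w.$$
Consequently
$$m_n(v_{Q_i})\geq(1-\ve)^\nu(\ve\delta)^{n-\nu}m_\nu(v_{\tau_i})\geq c'N^{\nu-n}.$$
By \eqref{eq:sum}, $N^{d+\nu-n}$ stays bounded as $N\to\infty$. Hence $\nu+d\le n$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maximal}]
By Theorem \ref{thm:main} and Lemma \ref{lem:nu}, $\check v$ is a flat if and only if $v_\tau$ is plurisupported for every $\tau\in\Delta_v$. In that case Lemma \ref{lem:rigid} shows that the two sides of
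$$\lambda v_\sigma+(1-\lambda)v_{\sigma'}\le v_{\lambda\sigma+(1-\lambda)\sigma'}$$
differ by a constant. So we may take $g(\tau)=V^{-1}\int_Xv_\tau\omega^n$ and $\ell_\tau=v_\tau-g(\tau)$.
\end{proof}

\section{Isometric embeddings of normed spaces}

From now on $\theta=\omega$. The Monge--Amp\`ere energy $I:\mathcal E^1_\omega\to\R$ is strictly increasing, satisfies $I(u+c)=I(u)+c$, and is affine along the weak geodesic joining any two points of $\mathcal E^1_\omega$ \cite{Da15}.

\begin{prop}\label{prop:joint}
Suppose that $\R^k\ni t\to u_t\in\mathcal E^1_\omega$ restricts to a geodesic line on every affine line. Then it is a flat.
\end{prop}

\begin{proof}
Call such a map \emph{linewise geodesic}. Each $t\to u_t(x)$ is convex or identically $-\infty$, and Proposition \ref{prop:line} on the coordinate axes gives $u_t\le u_s+C|t-s|$. For $\xi\in\R^k$ and $\sigma\in\R$, Lemma \ref{lem:roof} gives
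$$w_t:=\min_{|s|\le1}(u_{t+s\xi}-s\sigma)=P(u_{t-\xi}+\sigma,\,u_{t+\xi}-\sigma).$$
We claim that $w$ is again linewise geodesic.

Note that $w_t-u_t$ is bounded uniformly in $t$. Let $a,b\in\R^k$, and let $[0,1]\ni s\to\gamma_s$ be the weak geodesic from $w_a$ to $w_b$. It lies below both geodesics $s\to u_{(1-s)a+sb\pm\xi}\mp\sigma$, so
\begin{equation}\label{eq:super}
\gamma_s\le w_{(1-s)a+sb}.
\end{equation}
Hence $t\to I(w_t)$ is concave. As $t\to I(u_t)$ is affine, $I(w_t)-I(u_t)$ is a bounded concave function on $\R^k$, and thus constant. So both sides of \eqref{eq:super} have the same energy. They are therefore equal, which proves the claim.

Apply the claim successively with $(\xi,\sigma)=(Re_i,R\tau_i)$, $i=1,\ldots,k$. We obtain that $\min_{t\in[-R,R]^k}(u_t-t\cdot\tau)$ is $\omega$-psh. Letting $R\to\infty$, we see that $\hat u$ is a test family. Its inverse transform is $u$, which is then a subflat by Proposition \ref{prop:dual}.
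\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
For $p>1$, the only $d_p$-geodesics are the weak geodesics \cite{DL}. So an isometric embedding is a flat by Proposition \ref{prop:joint}. If $\xi\perp\Delta_{\hat u}$ then $u_\xi=u_0$, hence $\Delta_{\hat u}$ spans $\R^k$. By \eqref{eq:main}, $k\le\dim\Delta_{\hat u}+1\le n+1$.

Conversely, let $u$ be a flat in $\mathcal E^p_\omega$. The function $t\to d_p(u_t,u_{t+\xi})$ is convex by \cite[Theorem 1.5]{CC}. It is bounded, since $u_{t+\xi}-u_t$ is uniformly bounded. So it is a constant $\|\xi\|$, and this defines a seminorm. If $\|\xi\|=0$, then $u_{s\xi}=u_0$ for all $s$, which forces $\xi\perp\Delta_{\hat u}$. Thus $\|\cdot\|$ is a norm when $\Delta_{\hat u}$ spans $\R^k$.
\end{proof}

\section{Existence of maximal flats}

We say that a K\"ahler manifold $(Y,\omega)$, possibly non-compact, has \emph{property} (D) if for every open $\Omega\Subset Y$ there are $\omega$-psh functions $w_j\le0$ on $\Omega$ such that
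\begin{equation}\label{eq:D}
w_j\to0\ \text{ in }L^1_{loc}(\Omega),\qquad e^{w_j}\,\omega_{w_j}\to0\ \text{ weakly on }\Omega.
\end{equation}
For each $M$, the mass of $\omega_{w_j}$ on $\{w_j>-M\}$ then tends to zero locally. This is our substitute for approximation by divisors. We first show that (D) produces maximal flats, and then verify it in the cases of Theorem \ref{thm:exist}.

\paragraph{A category argument.}
The use of continuity points below is borrowed from the theory of differential inclusions (see \cite{Kir}).

We write $\vp^s:=\max(\vp,-s)$. For bounded $\omega$-psh functions on $X$, consider the mixed energy
$$E(\vp_0,\ldots,\vp_n):=\sum_{j=0}^n\int_X\vp_j\,\omega_{\vp_0}\wedge\dots\wedge\omega_{\vp_{j-1}}\wedge\omega^{n-j}.$$
Integration by parts shows that $E$ is symmetric, and that
\begin{equation}\label{eq:E}
E(\vp_0',\vp_1,\ldots,\vp_n)-E(\vp_0,\vp_1,\ldots,\vp_n)=\int_X(\vp_0'-\vp_0)\,\omega_{\vp_1}\wedge\dots\wedge\omega_{\vp_n}.
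\end{equation}
So $E$ is increasing in each variable and Lipschitz for the sup norm. It is also continuous along uniformly bounded decreasing sequences. For $\Phi=(\vp_0,\ldots,\vp_n)\in\PSH_\omega^{n+1}$, put $E_s(\Phi):=E(\vp_0^s,\ldots,\vp_n^s)$.

\begin{lemma}\label{lem:energy}
If $\vp_0,\ldots,\vp_n$ are plurisupported and $u=\max_j\vp_j$, then $E_s(\Phi)=E(u^s,\ldots,u^s)$.
\end{lemma}

\begin{proof}
We replace the $\vp_l^s$ by $u^s$ one at a time. By \eqref{eq:E}, it suffices to show that
$$\mu_l:=\omega_{u^s}^l\wedge\omega_{\vp_{l+1}^s}\wedge\dots\wedge\omega_{\vp_n^s}$$
vanishes on $\{u^s>\vp_l^s\}$, for $0\le l\le n$. This set is covered by the plurifine open sets $\{\vp_j>-s\}$, $j>l$, together with $O=\{u^s>\max_{j\geq l}\vp_j^s\}$.

By locality and Theorem \ref{thm:known}(i), the mass of $\mu_l$ on $\{\vp_j>-s\}$ is at most $m_1(\vp_j)=0$. The set $O$ is empty if $l=0$. If $l\geq1$, then on $O$ we have $u^s=u':=\max_{j<l}\vp_j$, so $\mu_l(O)\le m_l(u')$. Proposition \ref{prop:subadd}, applied to the family $\sum_{j<l}\tau_j\vp_j$ on the standard $(l-1)$-simplex, gives $\nu(u')\le l-1$. Hence $m_l(u')=0$.
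\end{proof}

\begin{prop}\label{prop:baire}
If $(X,\omega_\vp)$ has property \textup{(D)} for all $\vp\in\mathcal H_\omega$, then the conclusions of Theorem \ref{thm:exist} hold for $(X,\omega)$.
\end{prop}

\begin{proof}
Let $\mathcal P=\{\vp\in\PSH_\omega\ |\ \vp\le0\}$. This is a complete metric space for the $L^1$ distance, in which $\mathcal H_\omega\cap\mathcal P$ is dense \cite{BK}. The functional
$$F(\vp):=\int_Xe^\vp\,\omega_\vp\wedge\omega^{n-1}$$
vanishes exactly on the plurisupported potentials.

Suppose that $\vp_i\to\vp$ in $\mathcal P$ and that $\chi>\vp$ is continuous. By Hartogs' lemma $\vp_i\le\chi$ for large $i$, so $\limsup F(\vp_i)\le\int_Xe^\chi\omega_\vp\wedge\omega^{n-1}$. Letting $\chi\searrow\vp$ shows that $F$ is usc. The same argument with smooth $\omega$-psh majorants shows that each $E_s$ is usc on $\mathcal P^{n+1}$. By (D), the open set $\{F<\delta\}$ is dense in $\mathcal P$ for every $\delta>0$. Hence its smooth elements are dense as well.

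Fix $\ve>0$. Let $\mathcal X_0$ be the set of $\Phi\in\mathcal P^{n+1}$ with continuous entries such that
\begin{equation}\label{eq:constraint}
E_s(\Phi)-E_{s+1}(\Phi)<\ve e^{-s},\qquad s=0,1,2,\ldots
\end{equation}
It contains $(0,\ldots,0)$. Let $\mathcal X$ be its closure in $\mathcal P^{n+1}$.

We claim that $\{\Phi\in\mathcal X\ |\ F(\vp_0)<\delta\}$ is dense in $\mathcal X$. Given $\Phi\in\mathcal X_0$, choose an integer $M>\max_j\|\vp_j\|_\infty$ with $e^{-M}V<\delta/2$. Choose smooth $\chi_i\to\vp_0$ in $\mathcal P$ with $F(\chi_i)<\delta/2$. Then
$$\Phi_i:=(\chi_i^M,\vp_1,\ldots,\vp_n)\to\Phi,\qquad F(\chi_i^M)\le F(\chi_i)+e^{-M}V<\delta.$$
For each $s$ we have $E_s(\Phi_i)\to E_s(\Phi)$. Indeed, by \eqref{eq:E}, $E$ is $L^1$-continuous in its first entry when the other entries are smooth, and so, by uniform approximation, when they are continuous. For $s\geq M$ the left side of \eqref{eq:constraint} vanishes at $\Phi_i$. Thus $\Phi_i\in\mathcal X_0$ for large $i$, which proves the claim. The same holds for the other entries.

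The continuity points of a real-valued usc function on $\mathcal X$ form a residual set. By Baire's theorem, there is $\Phi\in\mathcal X$ whose entries are all plurisupported, and at which every $E_s|_{\mathcal X}$, $s\in\mathbb N$, is continuous. Since $\mathcal X_0$ is dense in $\mathcal X$, this $\Phi$ satisfies \eqref{eq:constraint} with non-strict inequalities. For $u=\max_j\vp_j$, Lemma \ref{lem:energy} and \eqref{eq:E} give
$$\ve e^{-s}\geq\int_X(u^s-u^{s+1})\,\omega^n_{u^{s+1}}\geq\int_{\{u\le-s-1\}}\omega^n_{u^{s+1}}=V-\int_{\{u>-s-1\}}\la\omega_u^n\ra.$$
So $u$ has full mass, and $\la\omega_u^n\ra(\{u\le-s-1\})\le\ve e^{-s}$. The first inequality with $s=0$ also gives $\int_{\{u>-1\}}|u|\la\omega_u^n\ra\le\ve$. Therefore
$$\int_X|u|^p\la\omega_u^n\ra\le C_p\ve\qquad\text{for all }p\geq1.$$
Thus $u\in\mathcal E^p_\omega$, and since $u\le0$ we get $d_p(0,u)^p\le C_p'\ve$ from \cite{Da15}.

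The map \eqref{eq:maxflat} is the inverse Legendre transform of the test family $\sum_j\tau_j\vp_j$ on the standard $n$-simplex, which spans $\R^{n+1}$. By Theorems \ref{thm:maximal} and \ref{thm:rank} it is an injective flat, and it passes through $u$. As $\ve$ is arbitrary, such flats come arbitrarily $d_p$-close to $0$. Replacing $\omega$ by $\omega_\vp$, they come arbitrarily close to any $\vp\in\mathcal H_\omega$, and $\mathcal H_\omega$ is dense in $\mathcal E^p_\omega$.
\end{proof}

\paragraph{Stein open sets with small complement.}
We start from the classical approximation of currents by divisors (cf.\ \cite{De}).

\begin{lemma}\label{lem:stein}
A Stein manifold $Y$ has property \textup{(D)} for every K\"ahler form $\omega$.
\end{lemma}

\begin{proof}
We may assume that $Y$ and $\Omega$ are connected. Take smoothly bounded Stein domains with $\Omega\Subset Y''\Subset Y'\Subset Y$. On $Y'$, integral classes come from holomorphic line bundles, and exact real $(1,1)$-forms are $dd^c$-exact. So $\omega$ is a real combination of finitely many curvature forms, plus a $dd^c$-exact form.

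Perturb the coefficients of $(1-\ve)\omega$ to rational numbers. This gives a form $\omega'$ with $(1-2\ve)\omega\le\omega'\le\omega$ on $Y''$, such that $q\omega'$ is the curvature of a hermitian line bundle $L$ for some integer $q\geq1$.

Let $S\subset\Omega$ be finite and $\ve$-dense. For large $l$, H\"ormander's construction of peak sections gives $f\in H^0(Y'',L^l)$ with $|f|=1$ on $S$ and $|f|^2\le e^{\ve l}$ on $\Omega$. Put $w=\frac1{ql}\log|f|^2-\ve\le0$. Then
$$\omega_w=\omega-\omega'+\tfrac1{ql}[f=0]\geq0,\qquad e^w\omega_w\le2\ve\omega.$$
Since $w=-\ve$ on $S$, Hartogs' lemma shows that $w\to0$ in $L^1_{loc}(\Omega)$ as $\ve\to0$.
\end{proof}

\begin{lemma}\label{lem:almost}
Let $(Y,\omega)$ be K\"ahler. Suppose that for every $\Omega\Subset Y$ there are Stein open sets $W_j\subset Y$ and $\psi_j\in C^\infty(Y)$ with
$$\omega_{\psi_j}>0,\qquad\psi_j|_\Omega\le0,\qquad\psi_j\to0\text{ in }L^1(\Omega),\qquad\sup_{Y\setminus W_j}\psi_j\to-\infty.$$
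Then $(Y,\omega)$ has property \textup{(D)}.
\end{lemma}

\begin{proof}
Fix a large $j$, drop it from the notation, and let $M>1$ be such that $\psi<-M$ outside $W$. Then $\Omega':=\Omega\cap\{\psi>-M\}\Subset W$. By Lemma \ref{lem:stein} there is a sequence $w_l$ on $\Omega'$ satisfying \eqref{eq:D} for the form $\omega_\psi$. The function
$$\vp_l:=\max(\psi+w_l,\,1-M)$$
equals $1-M$ where $\psi<1-M$. So it extends by this constant to a non-positive $\omega$-psh function on $\Omega$, and $\vp_l\to\psi':=\max(\psi,1-M)$ as $l\to\infty$.

On $\{\vp_l>1-M\}$ we have $\psi>1-M$, $w_l>1-M$ and $\omega_{\vp_l}=\omega_\psi+dd^cw_l$. Hence the mass of $\omega_{\vp_l}$ on this set tends to zero locally in $\Omega$. Every weak limit of $e^{\vp_l}\omega_{\vp_l}$ is therefore at most $e^{1-M}\omega_{\psi'}$. As $j\to\infty$ we can let $M\to\infty$, while $\psi'\to0$ in $L^1(\Omega)$. A diagonal sequence satisfies \eqref{eq:D}.
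\end{proof}

Call the compact manifold $X$ \emph{almost Stein} if there are $A>0$, Stein open sets $W_j\subset X$, and an $L^1$-bounded sequence $\phi_j\in\PSH_{A\omega}$ with $\sup_{X\setminus W_j}\phi_j\to-\infty$. This notion does not depend on $\omega$.

An almost Stein manifold has property (D) for every K\"ahler form. Indeed, by decreasing regularization \cite{BK} and compactness of $X\setminus W_j$, we may take the $\phi_j$ smooth, and after subtracting a constant, non-positive. Lemma \ref{lem:almost} then applies to $\psi_j=\ve_j\phi_j$, with $\ve_j\to0$ slowly.

Every locally pluripolar subset of $X$ lies in the polar set of an $\omega$-psh function \cite[Theorem 7.2]{GZ05}. So $X$ is almost Stein if it contains a Stein open set with pluripolar complement. In particular, projective manifolds are almost Stein.

\paragraph{Maximal Albanese dimension.}
Here we average over long intervals in a tower of infinite cyclic coverings.

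\begin{prop}\label{prop:alb}
If the Albanese map $\alpha:X\to\C^q/\Lambda$ is generically finite onto its image, then $X$ has property \textup{(D)} for every K\"ahler form $\omega$.
\end{prop}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_{2q}$ be a basis of $\Lambda$. Let $Y_i\to X$ be the pullback by $\alpha$ of the covering $\C^q/(\Z\lambda_1+\dots+\Z\lambda_i)\to\C^q/\Lambda$, so that $Y_{2q}=X$. We prove (D) for $(Y_i,\omega)$ by induction on $i$.

The manifold $Y_0$ is connected, and the lift $\tilde\alpha:Y_0\to\C^q$ is proper and generically finite. Choose an entire function $f$ that vanishes at all points with positive-dimensional fiber, and such that $f\circ\tilde\alpha\not\equiv0$. Then $W=\{f\circ\tilde\alpha\neq0\}$ is finite over $\{f\neq0\}$, hence Stein. Given $\Omega\Subset Y_0$, scale $f$ so that $|f\circ\tilde\alpha|^2\le\frac12$ on $\Omega$. Lemma \ref{lem:almost} applies with $W_j=W$ and $\psi_j=\frac1j\log(|f\circ\tilde\alpha|^2+e^{-j^2})$.

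Assume (D) for $Y_i$, and consider the $\Z$-covering $\pi:Y_i\to Y_{i+1}$. The real coordinate dual to $\lambda_{i+1}$ defines a pluriharmonic function $\ell$ on $Y_i$. It increases by $1$ under the generating deck transformation, and $d\ell$ is bounded because it descends to $X$. For a large integer $R$, choose $0\le\eta\in C_c^\infty((0,R))$ with
$$\eta=R^{5/4}\ \text{ on }[R^{3/4},R-R^{3/4}],\qquad|\eta''|\le CR^{-1/4}.$$
Then $h=-\eta\circ\ell$ is $\omega$-psh.

Let $\Omega\Subset Y_{i+1}$, and take $w_j$ as in \eqref{eq:D} on the relatively compact set $\pi^{-1}(\Omega)\cap\{0<\ell<R\}$. The functions $w_j'=\max(w_j,h)$ vanish where $h$ does, so they extend by zero to $\omega$-psh functions on $\pi^{-1}(\Omega)$. They tend to $0$ in $L^1_{loc}$, and the mass of $\omega_{w_j'}$ on $\{w_j'>h\}$ tends to zero locally. Define
$$\vp_j(x):=\frac1R\sum_{y\in\pi^{-1}(x)}w_j'(y),\qquad x\in\Omega.$$

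Over a small ball in $\Omega$, at most $R$ sheets meet the support of $h$. Choose $R$ distinct local sections $s_1,\ldots,s_R$ of $\pi$ that include these sheets. Then $\vp_j=\frac1R\sum_rs_r^*w_j'$, so $\vp_j\le0$ is $\omega$-psh and tends to $0$ in $L^1_{loc}$. Since $\vp_j\le s_r^*w_j'/R$ for each $r$,
$$e^{\vp_j}\omega_{\vp_j}\le\frac1R\sum_{r=1}^Rs_r^*\big(e^{w_j'/R}\,\omega_{w_j'}\big).$$
As $j\to\infty$, every weak limit of the right side is at most
$$\frac1R\sum_{r=1}^Rs_r^*(e^{h/R})\,\omega\le\big(e^{-R^{1/4}}+3R^{-1/4}\big)\,\omega.$$
Letting $R\to\infty$ and taking a diagonal sequence gives (D) for $Y_{i+1}$.
\end{proof}

\paragraph{K3 surfaces.}
Let $X$ be a K3 surface with a Ricci-flat K\"ahler metric. Let $(J_a,\omega_a)$, $a\in S^2\subset\R^3$, be its twistor family, with the given structure $(J,\omega)$ at the point $e\in S^2$. We use the following consequence of the work of Bryan--Leung. It expresses the deformation invariance of their family Gromov--Witten invariant, together with the value $N_g(0)=1$ \cite[Theorem 1.1 and Sections 2--3]{BL}.

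\begin{theorem}\label{thm:BL}
Let $\{\Omega_a\}_{a\in S^2}$ be a smooth family of symplectic forms, homotopic to $\{\omega_a\}$ through such families. Let $\{J'_a\}$ be a smooth family of almost complex structures compatible with $\{\Omega_a\}$. Let $c\in H^2(X,\Z)$ be primitive, with $c^2=2g-2\geq0$. Then for any $g$ points of $X$ there are $a\in S^2$ and a $J'_a$-holomorphic stable map, in the class dual to $c$, whose image contains these points.
\end{theorem}

Although $X$ may contain no curves, we will deform the twistor family so that these curves are holomorphic outside a small ball.

\begin{prop}\label{prop:K3}
Every K3 surface is almost Stein.
\end{prop}

\begin{proof}
Let $B_r$ be the geodesic ball of radius $r$ around a fixed point $x_0$, and fix a small $\rho>0$. The positive constants $c_i$ and $C$ below do not depend on $\rho$.

\emph{Step 1: the deformed family.} Let $\chi:X\to[0,1]$ be smooth, equal to $1$ on $B_{2\rho}$ and supported in $B_{3\rho}$. Let $\kappa:S^2\to[0,1]$ be smooth, equal to $1$ near $e$ and supported in a small cap around $e$. For $a$ in the cap, let $a'(a,x)$ be the point on the arc from $e$ to $a$ with
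$$\operatorname{dist}(e,a')=\big(1-\kappa(a)(1-\chi(x))\big)\operatorname{dist}(e,a).$$
For $a$ outside the cap, let $a'=a$. Define $J_a'(x):=J_{a'(a,x)}(x)$. This almost complex structure is orthogonal, with self-dual fundamental form $\beta_a(x):=\omega_{a'(a,x)}(x)$.

Let $G$ be the Green operator on $2$-forms, let $\mathsf H$ be the harmonic projection, and put $\mathcal Q=\mathsf H+2dd^*G$. If $\beta$ is self-dual, then $\mathcal Q\beta$ is closed and has self-dual part $\beta$. Closed anti-self-dual currents are harmonic, so an exact $2$-current $S$ is recovered from its self-dual part:
\begin{equation}\label{eq:Q}
S=\mathcal Q(S^+).
\end{equation}

Put $\Omega_a:=\mathcal Q\beta_a$. It is $J_a'$-invariant, because $\beta_a$ and all anti-self-dual forms are. We have $\mathcal Q\omega_a=\omega_a$, and $\mathcal Q$ is bounded from $C^1$ to $C^0$. So if the cap is small enough, depending on $\rho$, then $\Omega_a$ is uniformly close to both $\omega_a$ and $\beta_a$. It is then symplectic, compatible with $J_a'$, and linearly homotopic to $\omega_a$. Thus Theorem \ref{thm:BL} applies.

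\emph{Step 2: the curves.} The directions of primitive lattice vectors are dense. So there are primitive classes $c_\lambda$, indexed by a sequence of real numbers $\lambda\to\infty$, with $c_\lambda/\lambda\to\{\omega\}$. Then $g\sim V\lambda^2/2$. Choose $g$ points in $B_\rho$ at mutual distance at least $c_1\rho\lambda^{-1/2}$. Let $a_\lambda$ and $\Sigma_\lambda$ be the parameter and the curve given by Theorem \ref{thm:BL}.

In $B_{2\rho}$, the curve $\Sigma_\lambda$ is $J_{a_\lambda}$-holomorphic, hence minimal. The monotonicity formula, applied in disjoint balls around the $g$ points, gives
\begin{equation}\label{eq:area}
\operatorname{Area}(\Sigma_\lambda\cap B_{2\rho})\geq c_2\lambda\rho^2.
\end{equation}
The form $\omega_b$ restricts to $(b\cdot a')\,dA$ on $\Sigma_\lambda$, and $\int_X\omega\wedge\omega_b=V\,b\cdot e$. Therefore
$$\frac1\lambda\int_{\Sigma_\lambda}a'(a_\lambda,x)\,dA(x)\to Ve\quad\text{in }\R^3.$$
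This forces $a_\lambda$ into the cap for large $\lambda$, and then gives $\operatorname{Area}(\Sigma_\lambda)=O(\lambda)$. All the points $a'(a_\lambda,x)$ lie on one arc issuing from $e$, so their components orthogonal to $e$ do not cancel. Hence
$$\int_{\Sigma_\lambda}\sin\operatorname{dist}(e,a')\,dA=o(\lambda).$$
As $a'=a_\lambda$ on $B_{2\rho}$, \eqref{eq:area} shows that $a_\lambda\to e$. For large $\lambda$ we thus have $\kappa(a_\lambda)=1$, and $\Sigma_\lambda$ is $J$-holomorphic outside $B_{3\rho}$.

\emph{Step 3: the potentials.} The closed currents $T_\lambda=[\Sigma_\lambda]/\lambda$ have bounded mass. Their $(2,0)$ and $(0,2)$ parts are supported in $\overline B_{3\rho}$ and tend to zero in mass. Since $a'\to e$ uniformly, a subsequence converges to a closed positive $(1,1)$-current $T$.

Let $h_\lambda\to\omega$ be the harmonic form cohomologous to $T_\lambda$. Let $\phi_\lambda$ be the function of mean zero for which
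$$S_\lambda:=T_\lambda-h_\lambda-dd^c\phi_\lambda\quad\text{satisfies}\quad S_\lambda\wedge\omega=0.$$
The current $S_\lambda$ is exact, and its self-dual part is the $(2,0)+(0,2)$ part of $T_\lambda-h_\lambda$. The kernel of $\mathcal Q$ is smooth off the diagonal, so \eqref{eq:Q} shows that $S_\lambda\to0$ smoothly outside $B_{4\rho}$. For large $\lambda$ we obtain
\begin{equation}\label{eq:outside}
dd^c\phi_\lambda=T_\lambda-\gamma_\lambda\ \text{ on }X\setminus\overline B_{4\rho},\qquad\gamma_\lambda\text{ smooth},\quad\tfrac12\omega\le\gamma_\lambda\le2\omega.
\end{equation}

The measures $\sigma_\lambda=T_\lambda\wedge\omega$ are positive, with mass tending to $V$, and $h_\lambda\wedge\omega$ is a constant multiple of $\omega^2$. So $\phi_\lambda(x)=-\int\mathcal G(x,y)\,d\sigma_\lambda(y)$, where the Green function satisfies $\mathcal G(x,y)\geq c_3d(x,y)^{-2}-C$. In particular $\|\phi_\lambda\|_{L^1}\le C$ for large $\lambda$.

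By \eqref{eq:area}, the measure $\sigma=T\wedge\omega$ satisfies $\sigma(\overline B_{2\rho})\geq c_2\rho^2$. Lelong's monotonicity formula then gives $\sigma(B_r)\geq c_4r^2$ for $3\rho\le r\le r_0$, with $r_0$ fixed. Hence
$$\limsup_{\lambda\to\infty}\ \sup_{\overline B_{5\rho}}\phi_\lambda\le C-c_3\int_X\frac{d\sigma(y)}{(d(x_0,y)+5\rho)^2}\le C-c_5|\log\rho|.$$

Given $M>0$, choose $\rho$ small and then $\lambda$ large, so that $\phi_\lambda<-M$ on $\overline B_{5\rho}$. By \eqref{eq:outside}, $W=\{\phi_\lambda>-M\}$ is open and relatively compact in $X\setminus(\Sigma_\lambda\cup\overline B_{4\rho})$, where $-\phi_\lambda$ is smooth and strictly psh. So $-\log(\phi_\lambda+M)$ is a strictly psh exhaustion of $W$, and $W$ is Stein. The function $\max(\phi_\lambda,-M)$ is $2\omega$-psh on $X$, equals $-M$ outside $W$, and has $L^1$ norm at most $C$. As $M$ is arbitrary, $X$ is almost Stein.
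\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Proposition \ref{prop:baire}, it suffices to verify (D) for all K\"ahler forms. This has been done for projective manifolds, and in Proposition \ref{prop:alb} for manifolds of maximal Albanese dimension. A non-projective compact K\"ahler surface is elliptic, or is obtained by blowing up a torus or a K3 surface \cite[Chapter VI]{BHPV}. Blow-ups of tori fall under Proposition \ref{prop:alb}. We show that the remaining surfaces are almost Stein.

Let $X\to X'$ be a sequence of blow-ups of a K3 surface, and take $W_j,\phi_j$ on $X'$ from Proposition \ref{prop:K3}. Remove from $W_j$ a principal divisor containing the blown-up points that lie in $W_j$; the result is still Stein. Add to $\phi_j$ a potential for a fixed K\"ahler form on $X'$, with supremum $0$ and equal to $-\infty$ on that divisor. The pullbacks of these sets and functions show that $X$ is almost Stein.

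Let $f:X\to B$ be an elliptic fibration. Let $B^\circ$ be the complement of a non-empty finite set containing the critical values, and put $X^\circ=f^{-1}(B^\circ)$. Since $B^\circ$ is Stein and the fibers are curves, $H^2(X^\circ,\mathcal O)=0$. The fiber class is non-zero in $H_2(X,\R)$, so some integral class has degree at least $3$ on the fibers. On $X^\circ$, this class comes from a holomorphic line bundle $L$.

The vector bundle $f_*L$ is trivial on the open Riemann surface $B^\circ$, and a frame embeds $X^\circ$ as a closed submanifold of $B^\circ\times\mathbb P^N$. Its intersection with $B^\circ\times\C^N$ is a Stein open subset of $X$ with pluripolar complement. So $X$ is almost Stein.
\end{proof}

\end{document}
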